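\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\U{\operatorname{U}}
\newcommand\SU{\operatorname{SU}}
\newcommand\PU{\operatorname{PU}}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\id{I_n}

\begin{document}
\title[Approximate unitary groups: a short proof]{Approximate unitary groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using one greedy choice and one colouring, we reprove the theorem of Breuillard and Green that approximate subgroups of $\U_n(\C)$ are controlled by abelian ones. The dependence on $n$ improves from $n^{Cn^3}$ to $C^{n^2}$.
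\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This note concerns the analogue, for \emph{approximate groups}, of Jordan's theorem on finite groups of matrices. We first recall two notions introduced by Tao \cite{tao-noncommutative,tao-solvable}. In both, $K \geq 1$ is a real number and all sets lie in a fixed group $G$, which for us will be the unitary group $\U_n(\C)$.

\begin{definition}[Approximate groups]\label{approx-def}
A \emph{$K$-approximate group} is a finite set $A = A^{-1}$, containing the identity, such that $A^2 \subseteq XA$ for some set $X = X^{-1}$ with at most $K$ elements.
\end{definition}

\begin{definition}[Control]
A set $B$ \emph{$K$-controls} a set $A$ if $|B| \leq K|A|$ and $A \subseteq YB \cap BY$ for some set $Y$ with at most $K$ elements.
\end{definition}

By a \emph{maximal torus} we mean the group of all unitary matrices that are diagonal in some given orthonormal basis of $\C^n$. We shall prove the following.

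\begin{theorem}\label{mainthm}
Let $A \subseteq \U_n(\C)$ be a $K$-approximate group. Then there is a maximal torus $T$ such that $B := A^2 \cap T$ is a $2K^3$-approximate group which $2 \cdot 81^{n^2}K^{5n}$-controls $A$.
\end{theorem}

The main theorem of Breuillard and Green \cite[Theorem 1.3]{bg} asserts, for $K \geq 2$, that $A$ is $n^{Cn^3}K^{Cn}$-controlled by a $K^C$-approximate group of simultaneously diagonalisable unitary matrices, where $C$ is an absolute constant. Theorem \ref{mainthm} contains this statement, because $2K^3 \leq K^4$ and $2 \cdot 81^{n^2}K^{5n} \leq n^{7n^3}K^{13n}$ whenever $K \geq 2$ and $n \geq 1$. The method also sharpens \cite[Corollary 1.4]{bg}, where the next result appears with the bound $n^{Cn^4}K^{Cn^2}$.

\begin{corollary}\label{main-corollary}
Let $A \subseteq \U_n(\C)$ be a $K$-approximate group. Then $A$ normalises a connected abelian subgroup $S \subseteq \U_n(\C)$, and meets at most $81^{n^2}K^{7n^2}$ cosets of $S$.
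\end{corollary}

Approximate subgroups of general linear groups have been described by Hrushovski \cite{hrushovski}, by Breuillard, Green and Tao \cite{bgt} and by Pyber and Szab\'o \cite{pyber-szabo}, using model theory or algebraic geometry. The proof in \cite{bg} is elementary. It finds a non-scalar element with a large centraliser, passes to that centraliser, and repeats. Two ways of finding the element are given in \cite[\S 3]{bg}. One rests on nearest neighbours and a Besicovitch covering property. The other, due to the referee of that paper, takes an element closest to the identity and shows that its commutators with small elements take few values. The referee's version is the simplest earlier proof we know of, and it is the closest to ours. In either version one must move between $\U_n(\C)$, $\SU_n(\C)$ and $\PU_n(\C)$ to deal with scalars. One must then run an induction over products of unitary groups, intersecting, projecting and lifting approximate groups and repeating a volume argument at each stage.

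We keep the idea of taking commutators with a smallest element, but we make all the choices in advance, inside the single set $A^4$. A greedy procedure produces at most $n-1$ elements $\gamma_i$ and a torus $T$ with the following property: a small element $u \in A^4$ belongs to $T$ provided only that the commutators $[\gamma_i,u]$ \emph{stay in $A^4$}. Definition \ref{approx-def} then supplies a colouring of $A$ for which the commutators do stay in $A^4$ whenever $u = a^{-1}b$ with $a$ and $b$ of the same colour. Thus $A$ and the ambient group never change. There are no quotients, projections or comparisons between sizes of product sets, and the volume argument is used once, which accounts for the better dependence on $n$. The exponent of $K$ remains linear in $n$, and we do not address the suggestion in \cite{bg} that it might be bounded.

The proof of Theorem \ref{mainthm} consists of Lemmas \ref{comm-lem} and \ref{test-lem}, \S\ref{approx-sec}, and the standard packing estimate in Appendix \ref{packing-app}. The only result we quote is that commuting unitary matrices have a common orthonormal eigenbasis.

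\emph{Notation.} We write $[g,u] := gug^{-1}u^{-1}$ and $A^k := \{a_1 \cdots a_k : a_i \in A\}$, with $A^0 := \{\id\}$. The operator norm $\Vert \cdot \Vert$ on $\Mat_n(\C)$ is submultiplicative and is unchanged by multiplication on either side by a unitary matrix. Hence $\ell(g) := \Vert g - \id \Vert$ defines a subadditive function on $\U_n(\C)$, invariant under inversion and conjugation, and $\ell(a^{-1}b) = \Vert a - b\Vert$.

\section{On Frobenius's argument}\label{frobenius-sec}

Approximate groups play no part in this section. Its purpose is to put the geometric proof of the following theorem into a form that applies to an arbitrary finite set of unitary matrices.

\begin{theorem}[Jordan \cite{jordan}]\label{jordan-thm}
Every finite subgroup of $\U_n(\C)$ has an abelian subgroup of index at most $81^{n^2}$.
\end{theorem}

The geometric proof is due to Bieberbach \cite{bieberbach} and Frobenius \cite{frobenius}; see \cite[\S 36]{curtis-reiner}. M\"uller \cite{muller} has recently given a streamlined version with the bound $25^{n^2}$, which uses the operator norm and the threshold $1/2$ as we do. Our first lemma is a form of the two classical facts behind Frobenius's argument, and we claim no novelty for it.

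\begin{lemma}[Commutators]\label{comm-lem}
Let $g,u \in \U_n(\C)$ with $\ell(u) < 1/2$, and put $c := [g,u]$.
\begin{enumerate}
\item[(i)] If $g \neq \id$, then $\ell(c) < \ell(g)$.
\item[(ii)] If $c$ commutes with $g$, then $c = \id$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we have
\[ \ell(c) = \Vert gu - ug \Vert = \Vert (g - \id)(u - \id) - (u - \id)(g - \id)\Vert \leq 2\ell(g)\ell(u). \]
For (ii), iterating $gug^{-1} = cu$ gives $g^kug^{-k} = c^ku$ for all $k \geq 1$, whence
\[ \ell(c^k) \leq \ell(g^kug^{-k}) + \ell(u^{-1}) = 2\ell(u) < 1. \]
Each eigenvalue $\lambda$ of $c$ therefore satisfies $|\lambda^k - 1| < 1$ for all $k \geq 1$. This forces $\lambda = 1$, since any other point of the unit circle has a power with non-positive real part. As $c$ is diagonalisable, $c = \id$.
\end{proof}

The next lemma is the main point of the paper. The greedy selection in its proof is in the spirit of Gromov's short bases \cite{gromov}.

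\begin{lemma}[Test elements]\label{test-lem}
Let $D \subseteq \U_n(\C)$ be a finite set. Then there are elements $\gamma_1,\dots,\gamma_m \in D$, with $0 \leq m \leq n-1$, and a maximal torus $T$ which contains every $u \in D$ satisfying
\begin{equation}\label{test}
\ell(u) < 1/2 \qquad \text{and} \qquad [\gamma_i,u] \in D \quad \text{for } i = 1,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
Set $\gamma_0 := \id$. Given $\gamma_0,\dots,\gamma_{i-1}$, consider the elements of $D$ that commute with all of these matrices but lie outside their complex linear span. If there are none, stop. Otherwise let $\gamma_i$ be one for which $\ell(\gamma_i)$ is least. The matrices chosen commute, so they are all diagonal in some orthonormal basis. They are also linearly independent, so the process ends with some $\gamma_m$, $m \leq n-1$. Let $T$ be the maximal torus belonging to this basis.

Suppose that $u \in D$ satisfies \eqref{test}. We claim that $u$ commutes with every $\gamma_i$. If not, take the least $i \geq 1$ for which $c := [\gamma_i,u] \neq \id$. Both $\gamma_i$ and $u$ commute with $\gamma_0,\dots,\gamma_{i-1}$, and hence so does $c$. Moreover $c \in D$ by \eqref{test}, and $\ell(c) < \ell(\gamma_i)$ by Lemma \ref{comm-lem}(i). By the choice of $\gamma_i$, the matrix $c$ must lie in the span of $\gamma_0,\dots,\gamma_{i-1}$. But then $c$ commutes with $\gamma_i$, and Lemma \ref{comm-lem}(ii) gives $c = \id$, a contradiction.

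Since the process stopped at $\gamma_m$, the claim shows that $u$ lies in the span of $\gamma_0,\dots,\gamma_m$. Thus $u$ is diagonal in our basis, that is, $u \in T$.
\end{proof}

When $D$ is a finite group, the condition on commutators in \eqref{test} is automatic. Each of the pieces into which Lemma \ref{packing-lem} divides $D$ then lies in one coset of $D \cap T$, and Theorem \ref{jordan-thm} follows.

\section{Approximate subgroups of $\U_n(\C)$}\label{approx-sec}

Let $A \subseteq \U_n(\C)$ be a $K$-approximate group, and let $X$ be as in Definition \ref{approx-def}. We need two immediate consequences of the definition. First, by induction on $k \geq 1$,
\begin{equation}\label{cover} A^k \subseteq X^{k-1}A. \end{equation}
Secondly, for any $x \in \U_n(\C)$,
\begin{equation}\label{same} g,h \in xA \quad \Longrightarrow \quad g^{-1}h \in A^2. \end{equation}

\begin{proposition}[Colouring]\label{colour-prop}
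There are a maximal torus $T$ and a colouring $\chi$ of $A$ with at most $K^{5(n-1)}$ colours such that $a^{-1}b \in T$ whenever $\chi(a) = \chi(b)$ and $\Vert a - b \Vert < 1/2$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{test-lem} to $D := A^4$, obtaining $\gamma_1,\dots,\gamma_m \in A^4$ and $T$. For $a \in A$, the element $a\gamma_i^{-1}a^{-1}$ lies in $A^6$, so by \eqref{cover} it lies in $x_i(a)A$ for some $x_i(a) \in X^5$. Fix such a choice and put
\[ \chi(a) := (x_1(a),\dots,x_m(a)). \]
This uses at most $K^{5m} \leq K^{5(n-1)}$ colours.

Suppose that $\chi(a) = \chi(b)$ and $\Vert a - b\Vert < 1/2$, and let $u := a^{-1}b$. Then $u \in A^2 \subseteq D$ and $\ell(u) < 1/2$. By \eqref{same}, for each $i$ we have
\[ [\gamma_i,u] = a^{-1} \cdot (a\gamma_i^{-1}a^{-1})^{-1}(b\gamma_i^{-1}b^{-1}) \cdot a \in a^{-1}A^2a \subseteq D. \]
So $u$ satisfies \eqref{test}, and therefore $u \in T$.
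\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Take $T$ and $\chi$ from Proposition \ref{colour-prop}, and let $B := A^2 \cap T$. Divide each colour class into pieces using Lemma \ref{packing-lem}, and let $Y$ consist of one element from each piece, so that $|Y| \leq 81^{n^2}K^{5(n-1)}$. If $a \in A$ lies in the piece represented by $y$, then $y^{-1}a \in B$ by the proposition. Hence $A \subseteq YB$ and, on taking inverses, $A \subseteq BY^{-1}$. Since also $|B| \leq |A^2| \leq K|A|$, the set $Y \cup Y^{-1}$ shows that $B$ controls $A$ with the stated parameter.

It remains to check that $B$ is an approximate group. This is standard (compare \cite[Lemma 3.3]{bg}). Certainly $B$ is finite, is closed under inversion and contains $\id$. By \eqref{cover}, the set $B^2 \subseteq A^4 \cap T$ is covered by the sets $xA \cap T$ with $x \in X^3$. Let $W$ consist of one element $w$ from each of these that is nonempty. By \eqref{same} we have $xA \cap T \subseteq wB$. Thus $B^2 \subseteq (W \cup W^{-1})B$, and $|W \cup W^{-1}| \leq 2K^3$.
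\end{proof}

\section{A normalised torus}\label{normal-sec}

We now deduce Corollary \ref{main-corollary} from Proposition \ref{colour-prop}, keeping the notation $A$, $X$, $T$ and $\chi$ of the last section. As in \cite[\S 4]{bg}, the group $S$ will be an intersection of conjugates of $T$.

\begin{lemma}\label{torus-lem}
There are $g_1,\dots,g_r \in A^{n-1}$, with $1 \leq r \leq n$, such that $S := \bigcap_{j} g_jTg_j^{-1}$ is connected and is normalised by $A$.
\end{lemma}

\begin{proof}
Let $R \cong \C^n$ be the algebra of matrices that are diagonal in the basis defining $T$, and put $R_k := \bigcap_{g \in A^k} gRg^{-1}$. These algebras decrease from $R_0 = R$ and all contain $\id$, so $R_{k+1} = R_k$ for some $k \leq n-1$. Since $R_{k+1} = \bigcap_{a \in A} aR_ka^{-1}$, a comparison of dimensions gives $aR_ka^{-1} = R_k$ for all $a \in A$. Starting from $R$, and intersecting with a further conjugate only when this lowers the dimension, we may write $R_k = \bigcap_{j=1}^r g_jRg_j^{-1}$ with $r \leq n$ and $g_j \in A^k \subseteq A^{n-1}$. Then $S = R_k \cap \U_n(\C)$, and $A$ normalises $S$. Finally, a unital subalgebra of $\C^n$ consists of the vectors that are constant on the blocks of some partition of the coordinates. Hence $S$ is a product of circles.
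\end{proof}

\begin{proof}[Proof of Corollary \ref{main-corollary}]
Let $g_j$ and $S$ be as in Lemma \ref{torus-lem}. For $a \in A$ we have $g_j^{-1}ag_j \in A^{2n-1}$, so by \eqref{cover} we may write $g_j^{-1}ag_j = z_j(a)a_j$ with $z_j(a) \in X^{2n-2}$ and $a_j \in A$. Recolour $a$ by the list of pairs $(z_j(a),\chi(a_j))$, $j = 1,\dots,r$. This uses at most $K^{7(n-1)r} \leq K^{7n^2}$ colours.

Suppose that $a$ and $b$ have the same new colour and that $\Vert a - b\Vert < 1/2$. Then $a_j^{-1}b_j = g_j^{-1}a^{-1}bg_j$ for each $j$, and so $\Vert a_j - b_j \Vert < 1/2$. Proposition \ref{colour-prop} gives $a_j^{-1}b_j \in T$ for each $j$, which is to say that $a^{-1}b \in S$. By Lemma \ref{packing-lem}, each new colour class therefore meets at most $81^{n^2}$ cosets of $S$.
\end{proof}

\appendix

\section{A simple packing estimate}\label{packing-app}

For completeness we include the usual volume argument.

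\begin{lemma}\label{packing-lem}
Any finite set $E \subseteq \U_n(\C)$ can be partitioned into at most $81^{n^2}$ pieces in such a way that $\Vert a - b \Vert < 1/2$ whenever $a$ and $b$ lie in the same piece.
\end{lemma}

\begin{proof}
Let $F$ be a maximal subset of $E$ whose points are at mutual distance at least $1/4$. In $\Mat_n(\C) \cong \R^{2n^2}$, the open balls of radius $1/8$ about the points of $F$ are disjoint and lie in the ball of radius $9/8$ about $0$. Comparing volumes gives $|F| \leq 9^{2n^2}$. By maximality, each point of $E$ is at distance less than $1/4$ from some point of $F$. Assigning it to one such point gives the partition.
\end{proof}

\end{document}
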